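# Packing LPs with Clairvoyant Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online packing LPs with $m$ constraints of capacity $k$ admit a competitive ratio of $1-O(\sqrt{\ln m/k})$ when the columns arrive in random order. We ask what remains possible when an adversary first looks at the entire random order and then inserts columns of its own. Kesselheim and Molinaro studied such an adversary for a single knapsack, assuming that it acts in a few bursts, and left packing LPs open.

We determine the answer with no restriction on the number or the timing of the insertions. Given an estimate of the optimum within a factor $\mathrm{poly}(m)$, the best competitive ratio for $\ln^2m\le k\le m^{1/5}$ is
$$1-\Theta\Big(\frac{\ln m+\ln k\,\sqrt{\ln m}}{\sqrt k}\Big).$$
In particular, a constant ratio needs capacity of order $\ln^2 m$ rather than $\ln m$. Our algorithm is deterministic, posts prices, and applies to all $m$ and $k$. Its analysis uses the random order only through a discrepancy property of the offline optimum. When the adversary is confined to bursts that cover a $\beta$-fraction of the time steps, no estimate is needed and the additional loss is $O(\beta)$. This answers the question of Kesselheim and Molinaro.

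## 1 Introduction

In online packing, items arrive one at a time. Each offers a value and asks for at most one unit of each of $m$ resources, and every resource has capacity $k$. If an adversary chooses the items and their order, no algorithm secures a constant fraction of the optimum. If the order is uniformly random, one can lose only an $O(\sqrt{\ln m/k})$-fraction [KRTV14, AD15, GM16], and this is optimal [AWY14].

Real inputs are only partly random, so one would like guarantees that survive the presence of adversarial items. Two models address this. In the *Byzantine* model [BGSZ20] there may be any number of adversarial items, but they are fixed before the random order is drawn. In the *Bursty Adversary plus Random Order* (BARO) model [KM20] they are confined to a few time windows, but they may depend on the whole random order. Packing LPs have near-optimal algorithms in the first model [GSW25]. In the second, to our knowledge, only the case of one constraint has been solved.

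The difference is central to the known analyses of pricing algorithms, which use that the next random item is nearly independent of the current prices. An adversary who knows the order can destroy this independence: it raises the price of a resource just before the random items need it. We show exactly how much this power costs, in a model that grants the adversary the advantages of both models.

### 1.1 The clairvoyant adversary model

The adversary first fixes a set of *green* items. Each of them receives an independent uniform arrival time in $[0,1]$. The adversary sees all these times. It then adds any finite set of *red* items at times of its choice, and it breaks ties between equal times.

The algorithm sees the items and their arrival times, but not their colors. It earns the value of everything it accepts and must always respect the capacities. The benchmark OPT is the fractional optimum of the green items, and an algorithm is *$\alpha$-competitive* if its expected value is at least $\alpha\,\mathrm{OPT}$.

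Without information about the scale of the values, this benchmark is unattainable even if the red items are fixed in advance [BGSZ20]. As in [AGMS22], we therefore give the algorithm a rough estimate: numbers $\hat O>0$ and $\Lambda\ge1$ with $\hat O\le \mathrm{OPT}\le\Lambda\hat O$.

### 1.2 Our Results

Throughout, $k\ge3$ and
$$\Delta(m,k,\Lambda):=\sqrt{\frac{\ln(mk\Lambda)\,(\ln m+\ln^2k)}{k}} .$$
Our algorithms handle general resource allocation, where an item may be served in several ways.

**Theorem 1.1.** *There is a deterministic posted-price algorithm with the following guarantee. With probability at least $1-1/k$ over the green arrival times, it obtains value at least $\big(1-O(\Delta(m,k,\Lambda))\big)\mathrm{OPT}$ for every choice of the red items.*

The bound does not depend on the number of items, and a single item may carry most of the optimum. Our second result shows that both terms in the factor $\ln m+\ln^2k$ are necessary.

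**Theorem 1.2.** *Let $m$ be sufficiently large. The following bounds hold for randomized fractional algorithms, even on packing LPs with $0/1$ columns, unit values and known OPT.*

*(a) If $\ln^2m\le k\le m^{1/5}$, the competitive ratio is at most $1-\Omega\big((\ln m+\ln k\sqrt{\ln m})/\sqrt k\big)$.*

*(b) If $12\ln m\le k\le\ln^2m$, the competitive ratio is $O(\ln(2X)/X)$, where $X=\ln^2m/k$.*

For $\Lambda\le\mathrm{poly}(m)$, part (a) matches Theorem 1.1 up to the constant in the loss. In this range the capacity needed for loss $\varepsilon$ is therefore
$$\Theta\big(\varepsilon^{-2}\ln m\,(\ln m+\ln^2(1/\varepsilon))\big),$$
compared with $\Theta(\varepsilon^{-2}\ln m)$ in pure random order.

The term $\ln m/\sqrt k$ and part (b) use only as many red items as green ones. The term with $\ln k$ uses exponentially many. Part (b) also separates our model from the Byzantine one. Its instances have $n=O(\ln^2m)$ items, and against red items fixed in advance, capacity $O(\ln m\ln\ln n)$ suffices for a constant ratio [AGMS22].

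Finally, we return to the BARO model, where no estimate is available.

**Theorem 1.3.** *Consider the BARO model with $n$ time steps, where the adversarial steps are covered by $\Gamma$ windows of length $\ell=\lceil n\ln k/k\rceil$, and let $\beta=\Gamma\ell/n$. There is a deterministic $\big(1-O(\beta+\Delta(m,k,1))\big)$-competitive algorithm for packing with $m$ constraints.*

For $m=1$ the loss is $O(\beta+\ln^{3/2}k/\sqrt k)$. The loss in [KM20] is $O(\beta\ln(1/\beta))$, for $\beta\ge\ln k/\sqrt k$.

**Prices with Memory at All Time Scales.** Our starting point is exponential pricing: a price grows by a constant factor for every $\kappa$ units sold, and it decays at the rate at which the resource should be used. This requires a safety margin of about $\kappa\ln m$ units. Informally, a clairvoyant adversary can align the movements of such a price with the green demand, which fluctuates by $\sqrt\kappa$ over $\kappa$ units. The two resulting losses, $\kappa\ln m/k$ and $1/\sqrt\kappa$, suggest a rate of only $k^{-1/3}$.

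We repeatedly pull each price back toward its own values $1,2,4,\dots$ time slots earlier. Moving a price then generates extra revenue at every time scale, proportional to the squared change in the square root of the price. We prove that this revenue pays for all correlation between the prices and the green demand. The inequality holds for *every* price path, so we never need to understand what the adversary does.

### 1.3 Related Work

The closest work is that of Kesselheim and Molinaro [KM20], whose analysis ranks items by value density. They point out that this has no clear analogue for several constraints, and ask for an extension to packing LPs.

Bradac et al. [BGSZ20] introduced the Byzantine model and gave a $(1-\varepsilon)$-approximation for one knapsack of capacity $\mathrm{poly}(\varepsilon^{-1}\ln n)$. Argue et al. [AGMS22] obtained a constant ratio for packing programs, and a better ratio for smooth instances with few red items. Ghuge, Singla and Wang [GSW25] obtained $1-\varepsilon$ with capacity $\varepsilon^{-2}\mathrm{polylog}(nm/\varepsilon)$. In all three papers the red items are fixed before the green times are drawn.

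Exponential prices go back to Awerbuch, Azar and Plotkin [AAP93]. The use of unnormalized prices, initialized from a rough estimate and too large to be paid before a resource runs out, is as in [GSW25]. Price updates that filter past errors are analyzed by Balseiro et al. [BLMS22].

Guarantees against benchmarks that spend at a roughly even pace appear in [LDPSM19, BLMSX25, BLMSX26]. For one resource, [BLMSX25] bounds the extra regret by the square root of the earth mover's distance to a paced spending pattern. For random-walk fluctuations over $T$ steps this is of order $T^{3/4}$.

Our first lower bound hides a halving instance in the style of [AAP93] among random constraints. The second uses the classical fact that the Hilbert matrix is bounded while its triangular part is not [KP70]. A martingale of rewards is also used for a lower bound in [BLMSX25].

## 2 Clairvoyant packing: model and algorithm

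**Model.** An item is a finite menu of *options* $(v,a)$, with value $v\ge0$ and consumption $a\in[0,1]^m$. Every menu contains the null option $(0,0)$. The algorithm picks one option when the item arrives. A packing LP is the case of one non-null option per item.

A *fractional selection* $y$ assigns to each item a probability distribution over its options, and $\mathrm{val}(y)$ is its total value. We fix an optimal fractional selection $x^*$ of the green items that uses at most $k$ of each resource, so $\mathrm{val}(x^*)=\mathrm{OPT}$.

**Algorithm.** Both of our algorithms are built from a procedure PRICE. Its input is divided into $T$ consecutive *slots*, each holding any number of items. Its parameters are:

- a confidence parameter $\lambda\ge1$ and a nominal load per slot $\sigma\in[\lambda,2\lambda]$;
- an accuracy $\varepsilon\in(0,1]$;
- a target value $U>0$ and an additive error $Z>0$.

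Write $\sigma_j=2^j\sigma$, and let $J$ be the integer with $512\lambda/\varepsilon^2\le\sigma_J<1024\lambda/\varepsilon^2$. Set
$$D=\varepsilon\sigma_J,\qquad \omega_j=2^{(j-J)/4},\qquad \kappa_j=200\Big(\omega_jD+\frac J\varepsilon\Big),\qquad \kappa=4\sum_{j=0}^{J-1}\kappa_j,\qquad \mu=(1+\varepsilon)\sigma .$$
Since $\sum_{j<J}\omega_j\le5.3$ and $512\lambda/\varepsilon\le D<1024\lambda/\varepsilon$, we have
$$J=O(\ln(2/\varepsilon)),\qquad \kappa=O\big((\lambda+J^2)/\varepsilon\big),\qquad 1\le\mu\le\varepsilon\kappa/100. \tag{1}$$

Each resource $i$ has a price $p(i)$ and remembered prices $q_0(i),\dots,q_{J-1}(i)$. All of them start at $p_0=4Z/(5\kappa m)$. The procedure performs two kinds of steps.

- **Sale.** When an item arrives, pick an option maximizing $v-\langle p,a\rangle$. Then multiply each $p(i)$ by $1+a(i)/\kappa$. We call $p(i)a(i)$, at the old price, the *payment* for resource $i$. Once the total value collected reaches $U$, stop and reject all later items.

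- **Checkpoint.** At the end of slot $t$, do the following for each resource separately. Let $P_t$ be its current price and $I_t=\{j<J:2^j\text{ divides }t\}$. Set
$$p\leftarrow P_t\,\sqrt{1-\frac{2\mu}\kappa}\;\prod_{j\in I_t}\Big(\frac{q_j}{P_t}\Big)^{\kappa_j/\kappa},$$
and then set $q_j\leftarrow P_t$ for all $j\in I_t$.

With $P_0=p_0$, the remembered price used at checkpoint $t$ is $q_j=P_{t-2^j}$.

We compare PRICE with selections whose consumption fluctuates no more than a random one. A *block of level $j$* is a set of slots of the form $\{(r-1)2^j+1,\dots,r2^j\}$ with $r\ge1$. For a sequence $\xi$ and a block $b$, write $\xi(b)=\sum_{t\in b}\xi_t$.

**Definition 2.1 (Regular load).** A sequence $(y_t)_{t\ge1}$ is *regular* if there are reals $\xi_t$ with $y_t\le\sigma+\xi_t$ for all $t$ such that, for all $0\le i\le j\le J$ and every block $b$ of level $j$,
$$\sum_{d\subseteq b\text{ of level }i}\xi(d)^2\le16(\sigma_j+\lambda\sigma_i). \tag{2}$$
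A fractional selection is regular if, for each resource, its consumption in slots $1,2,\dots$ is regular. Slots after $T$ are empty.

Decreasing a regular sequence keeps it regular. The next theorem involves no randomness.

**Theorem 2.2 (Pathwise guarantee).** *For an absolute constant $C_0$, the following hold on every input.*

*(a) PRICE uses at most $(1+2\varepsilon)T\sigma+C_0\,\varepsilon^{-1}\big(\lambda+\ln^2(2/\varepsilon)\big)\ln(2+mU/Z)$ of each resource.*

*(b) PRICE obtains value at least $\min\{U,\ \mathrm{val}(y)-Z\}$ for every regular fractional selection $y$.*

**Roadmap of the analysis.** Section 3 bounds the consumption of PRICE from above and its revenue from below. Section 4 shows that this revenue covers the cost of any regular load. Section 5 combines the two and shows that random loads are regular, which gives Theorem 1.1. Section 6 treats the BARO model, and Section 7 proves the lower bounds. The standard inequalities we use are stated in Appendix A.

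## 3 Controlling revenue and occupation via two potentials

Fix a resource and drop it from the notation. The extra revenue created by the memory is
$$F_t:=\sum_{j\in I_t}\kappa_j\Big(\sqrt{P_t}-\sqrt{P_{t-2^j}}\Big)^2 .$$
We track the potential $\Phi=\kappa p+\sum_{j<J}\kappa_jq_j$, whose initial value is $\frac54\kappa p_0=Z/m$.

**Lemma 3.1 (Revenue).** *A sale increases $\Phi$ by the payment for the resource. Checkpoint $t$ decreases $\Phi$ by at least $\mu P_t+F_t$.*

*Proof.* A sale adds $\kappa\cdot pa/\kappa=pa$.

For a checkpoint, write $P=P_t$. The ratio of the new price to $P$ is a weighted geometric mean. It gives weight $1/2$ to $1-2\mu/\kappa$, weight $2\kappa_j/\kappa$ to $\sqrt{q_j/P}$ for each $j\in I_t$, and the remaining weight to $1$. The remaining weight is nonnegative because $\sum_j2\kappa_j/\kappa\le1/2$. By the AM–GM inequality, the new price $p$ satisfies
$$\kappa(p-P)\le-\mu P+2\sum_{j\in I_t}\kappa_j\big(\sqrt{q_jP}-P\big).$$
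The remembered prices change $\Phi$ by $\sum_{j\in I_t}\kappa_j(P-q_j)$. The total change is thus at most $-\mu P-\sum_{j\in I_t}\kappa_j(\sqrt P-\sqrt{q_j})^2=-\mu P_t-F_t$. ∎

A logarithmic version of the same potential measures the occupation.

*Proof of Theorem 2.2(a).* Let $L=\kappa\ln(p/p_0)+\sum_{j<J}\kappa_j\ln(q_j/p_0)$, which starts at $0$. A sale of $a$ units increases $L$ by $\kappa\ln(1+a/\kappa)\ge a/(1+1/\kappa)$. At a checkpoint the terms involving $q_j/P_t$ cancel, so $L$ changes by
$$\frac\kappa2\ln\Big(1-\frac{2\mu}\kappa\Big)\ge-\frac{\mu}{1-2\mu/\kappa}.$$

Consider the moment just before the last sale. The value collected so far is less than $U$. No item pays more than its value, since the null option is available. Hence $\Phi\le Z/m+U$ by Lemma 3.1, and concavity of the logarithm gives
$$L\le\tfrac54\kappa\ln\frac{\Phi}{Z/m}\le\tfrac54\kappa\ln\Big(1+\frac{mU}Z\Big).$$
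The last sale uses at most one more unit. The total consumption is therefore at most
$$\Big(1+\frac1\kappa\Big)\Big(\tfrac54\kappa\ln\Big(1+\frac{mU}Z\Big)+\frac{T\mu}{1-2\mu/\kappa}\Big)+1 .$$
By (1), $(1+1/\kappa)(1+\varepsilon)/(1-2\mu/\kappa)\le1+2\varepsilon$. The bound on $\kappa$ in (1) completes the proof. ∎

## 4 Controlling the cost of a regular load

The main result of this section replaces the independence between prices and items. The prices in it are arbitrary and may depend on the entire load sequence.

**Theorem 4.1 (Cost of a regular load).** *Let $(y_t)$ be regular, let $P_0,P_1,\dots$ be any positive numbers, and let $T'$ be a multiple of $2^J$. Then*
$$\sum_{t\le T'}P_ty_t\le\sum_{t\le T'}(\mu P_t+F_t).$$

The idea is to maximize over the prices one level at a time. Each step uses the identity
$$\max_{f\in\mathbb R}\big(Af^2-K(f-g)^2\big)=\Big(A+\frac{A^2}{K-A}\Big)g^2\qquad\text{for }A<K. \tag{3}$$

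Fix $\xi$ as in Definition 2.1. For a single slot, let $A(\{t\})=\xi_t-\varepsilon\sigma$. For a block $b$ of level $j\in\{1,\dots,J\}$ with left half $b'$ and right half $b''$, let
$$A(b)=A(b')+A(b'')+\frac{A(b')^2}{\kappa_{j-1}-A(b')}.$$
Thus $A(b)=\xi(b)-\varepsilon\sigma_j+Q(b)$, where $Q(b)$ is the sum of all the quadratic terms created inside $b$. We show that the denominators are positive and that the slack $\varepsilon\sigma_j$ eventually absorbs everything else.

**Lemma 4.2.** *Every block of level $j<J$ has $|A(b)|\le\kappa_j/2$. Every block of level $J$ has $A(b)\le0$.*

*Proof.* The choice of parameters gives
$$\varepsilon\sigma_j=\omega_j^4D\qquad\text{and}\qquad\lambda\sigma_j\le\omega_j^4D^2/512. \tag{4}$$
For a block $b$ of level $j$, inequality (2) with $i=j$ yields $\xi(b)^2\le32\lambda\sigma_j$. Hence
$$|\xi(b)|\le\omega_j^2D/4. \tag{5}$$

We prove by induction on $j\le J$ that $A(b)$ is well defined and that
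$$0\le Q(b)\le\frac{\varepsilon\sigma_j}2+\frac{\omega_j^3D}4. \tag{6}$$
This is trivial for $j=0$. Since $\omega_j\le1$, inequalities (4)–(6) imply
$$|A(b)-\xi(b)|\le\omega_j^3D\qquad\text{and}\qquad|A(b)|\le\tfrac54\omega_jD\le\kappa_j/2. \tag{7}$$

Let $b$ have level $j\ge1$, and assume (6), hence (7), at all lower levels. A left half $d\subset b$ of level $i<j$ contributes to $Q(b)$ a nonnegative amount of at most
$$\frac{2A(d)^2}{\kappa_i}\le\frac4{\kappa_i}\big(\xi(d)^2+\omega_i^6D^2\big).$$
There are $2^{j-i}$ blocks of level $i$ in $b$, and $2^{j-i}\omega_i^6D^2=\varepsilon\sigma_j\,\omega_i^2D$. By (2), level $i$ contributes at most
$$\frac{64\sigma_j}{\kappa_i}+\frac{64\lambda\sigma_i}{\kappa_i}+\frac{4\varepsilon\sigma_j\omega_i^2D}{\kappa_i}\;\le\;\frac{0.32\,\varepsilon\sigma_j}{J}+\frac{\omega_i^3D}{1600}+\frac{\varepsilon\sigma_j\omega_i}{50}.$$
Here we used $\kappa_i\ge200J/\varepsilon$ in the first term, and $\kappa_i\ge200\omega_iD$ together with (4) in the other two. Summing over $i<j$, with $\sum_{i<j}\omega_i\le5.3$ and $\sum_{i<j}\omega_i^3\le1.5\,\omega_j^3$, proves (6).

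At level $J$ we have $\omega_J=1$ and $\varepsilon\sigma_J=D$. So (5) and (6) give $A(b)\le D/4-D+D/2+D/4=0$. ∎

*Proof of Theorem 4.1.* Let $P_b$ be the price $P_t$ of the last slot $t$ of block $b$. Define $G(\{t\})=(\xi_t-\varepsilon\sigma)P_t$ and, for $b$ of level $j\ge1$ with halves $b'$ and $b''$,
$$G(b)=G(b')+G(b'')-\kappa_{j-1}\big(\sqrt{P_{b'}}-\sqrt{P_b}\big)^2 .$$
We claim that $G(b)\le A(b)P_b$. This holds with equality at level $0$. For the inductive step, use $P_{b''}=P_b$ and apply (3) with $A=A(b')$, $K=\kappa_{j-1}$, $f=\sqrt{P_{b'}}$ and $g=\sqrt{P_b}$. Lemma 4.2 guarantees $A<K$.

Consequently $G(b)\le0$ for every block $b$ of level $J$. The squares subtracted in $G(b)$ are distinct terms of $\sum_{t\in b}F_t$. Since $y_t-\mu\le\xi_t-\varepsilon\sigma$, we get
$$\sum_{t\in b}P_t(y_t-\mu)\le G(b)+\sum_{t\in b}F_t\le\sum_{t\in b}F_t .$$
Adding over the blocks of level $J$ proves the theorem. ∎

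## 5 Wrapping up: finishing the proof of Theorem 1.1

We first complete the deterministic part.

*Proof of Theorem 2.2(b).* We may assume that PRICE never reaches value $U$. For the analysis, continue it on empty slots up to a multiple $T'$ of $2^J$. Let $y_t(i)$ be the consumption of resource $i$ by $y$ in slot $t$.

Prices only rise within a slot, so an item in slot $t$ faces prices at most $P_t$. The option chosen for it has at least the utility of the mixture that $y$ chooses. Adding over all items,
$$\mathrm{ALG}-\text{(total payment)}\ \ge\ \mathrm{val}(y)-\sum_i\sum_{t\le T'}P_t(i)\,y_t(i).$$
By Lemma 3.1 and $\Phi\ge0$, the payment for resource $i$ is at least $\sum_{t\le T'}(\mu P_t(i)+F_t(i))-Z/m$. By Theorem 4.1 this is at least $\sum_{t\le T'}P_t(i)y_t(i)-Z/m$. Hence $\mathrm{ALG}\ge\mathrm{val}(y)-Z$. ∎

Randomness enters through the following lemma.

**Lemma 5.1 (Random loads are regular).** *Consider negatively associated random variables in $[0,1]$, each attached to a fixed slot in $\{1,\dots,T\}$. Let $Y_t$ be the sum of those attached to slot $t$, and suppose that $\mathbb EY_t\le\sigma$ for all $t$. Then $(Y_t)$ is regular with probability at least $1-4T(J+1)^2e^{-\lambda}$.*

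*Proof.* Take $\xi_t=Y_t-\mathbb EY_t$. For a block $d$ of level $i$, Lemma A.2 gives
$$\Pr[\pm\xi(d)\ge z]\le e^{-z^2/(4\sigma_i)}\qquad\text{for }0\le z\le2\sigma_i .$$
Let $\chi_d^\pm=\min\{2\sigma_i,\max\{0,\pm\xi(d)\}\}$. Then $(\chi_d^\pm)^2/(4\sigma_i)$ is stochastically dominated by a standard exponential variable, so $\mathbb E\exp\big((\chi_d^\pm)^2/(8\sigma_i)\big)\le2$.

Fix a sign and a block $b$ of level $j$, and consider its $r=2^{j-i}$ sub-blocks of level $i$. Their variables $\chi_d^\pm$ are monotone, in the same direction, in disjoint sets of the underlying variables. Lemma A.1 and Markov's inequality give
$$\Pr\Big[\sum_{d}(\chi_d^\pm)^2>8\sigma_i(r+\lambda)\Big]\le2^re^{-r-\lambda}\le e^{-\lambda}.$$
Moreover, $|\xi(d)|>2\sigma_i$ has probability at most $2e^{-\sigma_i}\le2e^{-\lambda}$.

If none of these events occurs, then $\xi(d)^2=(\chi_d^+)^2+(\chi_d^-)^2$ for all $d$, and (2) follows. Only blocks meeting $\{1,\dots,T\}$ matter, and there are at most $T$ of them per level. A union bound finishes the proof. ∎

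*Proof of Theorem 1.1.* Let $\varepsilon=C\,\Delta(m,k,\Lambda)$ for a large constant $C$. We may assume $\varepsilon<1/5$, which makes $k$ large. Run PRICE with
$$\lambda=\sigma=5\ln(mk),\qquad T=\lfloor(1-3\varepsilon)k/\sigma\rfloor,\qquad U=\Lambda\hat O,\qquad Z=\varepsilon\hat O,$$
where the slots are $T$ equal subintervals of $[0,1]$.

Since $\varepsilon\ge1/\sqrt k$, we have $\lambda+\ln^2(2/\varepsilon)=O(\ln m+\ln^2k)$ and $\ln(2+mU/Z)=O(\ln(mk\Lambda))$. For $C$ large, the second term in Theorem 2.2(a) is thus at most $\varepsilon k$, and also $\sigma\le\varepsilon k$. Each resource is used at most $(1+2\varepsilon)(1-3\varepsilon)k+\varepsilon k\le k$.

Let $\alpha=T\sigma/k\ge1-4\varepsilon$, and let $y=\alpha x^*$ be the selection that moves the remaining mass, and all mass of red items, to the null option. Fix a resource. For each green item and each slot, take the item's consumption under $y$ times the indicator that it lands in that slot. These variables are negatively associated by Lemma A.1, and the expected total per slot is at most $\alpha k/T=\sigma$.

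Since $T\le k$ and $4(J+1)^2\le k$, Lemma 5.1 shows that $y$ is regular with probability at least $1-mk^2e^{-\lambda}\ge1-k^{-3}$. This event depends only on the green times. When it holds, Theorem 2.2(b) gives value at least $\min\{\Lambda\hat O,\ \alpha\,\mathrm{OPT}-\varepsilon\hat O\}\ge(1-5\varepsilon)\mathrm{OPT}$, whatever the red items are. ∎

## 6 Removing the estimate under a bursty adversary

We now prove Theorem 1.3. In the BARO model [KM20], the steps $1,\dots,n$ are cut into consecutive windows of length $\ell$. The adversary fixes a set of adversarial steps that is covered by $\Gamma$ windows. We call the other windows *free*.

The $N\ge(1-\beta)n$ non-adversarial steps carry the green items in uniformly random order. The adversarial steps carry arbitrary items, which may depend on that order. The algorithm knows $n$, $k$ and $\Gamma$. As in the definition of competitiveness in [KM20], all accepted items count toward its value.

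We may assume $n\ge k$, since otherwise every item can receive its best option. Let $\varepsilon=C\,\Delta(m,k,1)$ and $\lambda=5\ln(mk)$. By increasing $\Gamma$ we may assume $\beta\ge\varepsilon$, which implies $\Gamma\ge3\ln k$. We may also assume $\beta\le1/150$.

**Algorithm.** Reject everything in the first $16\Gamma$ windows and in a final incomplete window. Let $W_r=16\Gamma\,2^r$ and $w_r=W_r\ell/n$. Phase $r\ge0$ consists of the complete windows among those numbered $W_r+1,\dots,2W_r$, and it has $n_r\le w_rn$ steps. There are at most $\log_2k$ nonempty phases, and each has $w_r\le1$.

The *score* of a window is the fractional optimum of its items with capacities $k$. Let $\theta_r$ be the $(\Gamma+1)$-st largest score among the first $W_r$ windows. The *value* of an item is that of its best option. An item in phase $r$ is *large* if its value exceeds $\theta_r$, and *small* otherwise.

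- A large item receives its best option, provided that this keeps the number of large items served at most $6\ln k$ in the current window and at most $60\beta k$ overall. Otherwise it is rejected.

- The small items of phase $r$ go to a fresh copy of PRICE, or are rejected if $\theta_r=0$. Put $\gamma=1-72\beta$. A slot consists of $s=\lceil\lambda n/(\gamma k)\rceil$ steps, and the parameters are
$$\sigma=\frac{\gamma ks}{n}\in[\lambda,2\lambda],\quad T_r=\Big\lceil\frac{n_r}s\Big\rceil,\quad\varepsilon_r=\frac{\varepsilon}{\sqrt{w_r}}\in[\varepsilon,1],\quad U_r=100k\theta_r,\quad Z_r=\frac{\theta_r}k .$$

**Feasibility.** We have $T_r\sigma\le\gamma kn_r/n+2\lambda$. For $C$ large, the second term in Theorem 2.2(a) is at most $\varepsilon^2k/\varepsilon_r$. So copy $r$ uses at most $\gamma kn_r/n+3\varepsilon k\sqrt{w_r}+6\lambda$ of each resource. Since $\sum_r\sqrt{w_r}\le3.5$, all copies together use at most $\gamma k+12\varepsilon k$. Adding $60\beta k$ for the large items gives at most $k$.

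**Value.** Let $\alpha=\gamma(1-\beta)$. Let $V(\theta)$ be the value that $x^*$ collects from green items of value at most $\theta$.

**Lemma 6.1.** *With probability at least $1-1/k$, the following hold in every phase $r$, for every choice of the adversarial items:*

*(i) the restriction of $\alpha x^*$ to the phase is regular;*

*(ii) every large item in a free window is served;*

*(iii) $V(\theta_r)\le U_r$.*

*Proof.* Permutation distributions are negatively associated, so Lemmas 5.1 and A.2 apply below.

(i) The expected load of a slot is at most $s\alpha k/N\le\sigma$. As in Section 5, the failure probability is at most $k^{-3}$ per phase.

(ii) Let $H_r$ consist of the $\lceil2^{-r}n/\ell\rceil$ most valuable green items. A given free window contains an item of $H_r$ with probability at least $1-e^{-2^{-r}}\ge2^{-r-1}$. At least $W_r/2$ of the first $W_r$ windows are free, so in expectation at least $4\Gamma$ of these contain such an item. Their indicators are negatively associated. Hence at least $\Gamma+1$ of them do, except with probability $e^{-9\Gamma/8}\le k^{-3}$.

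A window's score is at least the value of each of its items. So $\theta_r$ is then at least the smallest value in $H_r$, and all large green items of phase $r$ belong to $H_r$.

In expectation, phase $r$ contains at most $17\Gamma$ items of $H_r$, and each window contains at most $2$ items of $H_0\supseteq H_r$. Except with total probability $k^{-2}$, these counts are at most $34\Gamma$ for all phases and at most $6\ln k$ for all windows. The number of large items that pass the per-window limit is then at most
$$6\Gamma\ln k+34\Gamma\log_2k\le56\,\Gamma\ln k\le56\beta k .$$
Neither limit therefore blocks an item in a free window.

(iii) Let $\theta^*=\sup\{\theta\ge0:V(\theta)\ge100k\theta\}$. Monotonicity of $V$ gives $V(\theta^*)\ge100k\theta^*$. If $\theta^*=0$, the claim is immediate.

Otherwise, consider the green items of value at most $\theta^*$ in a free window. In expectation $x^*$ collects at least $100\,\theta^*\ln k$ from them, and each contributes at most $\theta^*$. So the window has score greater than $\theta^*$, except with probability $k^{-12}$. If this holds for all complete free windows, then $\theta_r>\theta^*$ for all $r$, and hence $V(\theta_r)<100k\theta_r$. ∎

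*Proof of Theorem 1.3.* Suppose that the conclusions of Lemma 6.1 hold. Restricting $\alpha x^*$ further to the small green items of phase $r$ keeps it regular, and by (iii) its value is at most $U_r$. By Theorem 2.2(b), copy $r$ obtains at least this value minus $\theta_r/k$.

One of the $\Gamma+1$ highest-scoring windows is free, so $\theta_r\le\mathrm{OPT}$. Together with (ii), this gives
$$\mathrm{ALG}\ge\alpha V_{\rm free}-\frac{\log_2k}{k}\,\mathrm{OPT},$$
where $V_{\rm free}$ is the value that $x^*$ collects in the free windows of the phases.

Each green item lands in such a window with probability at least $1-(17\Gamma+1)\ell/N\ge1-19\beta$. The failure event of Lemma 6.1 costs at most $\mathrm{OPT}/k$ in expectation. Hence $\mathbb E\,\mathrm{ALG}\ge(1-O(\beta))\mathrm{OPT}$. ∎

## 7 Lower bounds via martingale prices

In this section all items have value $1$ and columns in $\{0,1\}^m$. There are $N$ green items, and *step* $t$ consists of everything that arrives at the time of the $t$-th one.

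We specify an input through a joint distribution of the green columns $g_1,\dots,g_N$, in order of arrival, and the presented items. This distribution is independent of the sorted arrival times. The entries $g_t(i)$ will be independent Bernoulli($\rho$) variables.

Such a distribution can be realized in our model as follows. Condition on the event $\mathcal F$ that the green columns sum to at most $k$ in every row, so that $\mathrm{OPT}=N$. The conditioned matrix has exchangeable columns. If the adversary draws its green set from this law, then the matrix in arrival order has the same law and is independent of the sorted times. The adversary looks at this matrix and draws the red items from the appropriate conditional distribution.

We will ensure $\Pr[\mathcal F]\ge1-1/m$. Since $\mathrm{ALG}\ge0$, some green set then has competitive ratio at most
$$\frac{\mathbb E\,\mathrm{ALG}}{(1-1/m)\,N}, \tag{8}$$
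where the expectation is unconditioned. We bound this expectation with prices that the algorithm cannot predict.

**Lemma 7.1.** *Let $(\mathcal H_t)_{t\le N}$ be a filtration such that $\mathcal H_t$ determines the algorithm's coins, the arrival times and the items of steps $1,\dots,t$. Let $p_t\in\mathbb R_+^m$ be a martingale with $\mathbb E\|p_t\|_1=1$. Then for every $u>0$,*
$$u\cdot\mathbb E\,\mathrm{ALG}\le k+\mathbb E\sum_t\sum_{a\text{ in step }t}\big(u-\langle p_t,a\rangle\big)^+ .$$

*Proof.* If the algorithm takes a fraction $x$ of an item $a$ in step $t$, then $ux\le\langle p_t,xa\rangle+(u-\langle p_t,a\rangle)^+$. Its total consumption $z_t$ in step $t$ is $\mathcal H_t$-measurable. Hence $\mathbb E\sum_t\langle p_t,z_t\rangle=\mathbb E\langle p_N,\sum_tz_t\rangle\le k$. ∎

Let $h=\lceil(\ln m)/10\rceil$. For Theorem 1.2(a) we take $\rho=1/2$ and let $N$ be the largest multiple of $h$ not exceeding $2k-4\sqrt{k\ln m}$. Hoeffding's inequality gives $\Pr[\mathcal F]\ge1-m^{-3}$. For large $m$ we have $N\ge k$ and
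$$N\ge2k\big(1-3\sqrt{\ln m/k}\big). \tag{9}$$

### 7.1 Lower bound I: hiding a halving instance

Split the steps into $h$ rounds of $R=N/h$ steps each. Let $\nu$ be the law of $R$ independent Bernoulli($\rho$) bits, and fix $\rho'\in(\rho,1]$. Call a string *heavy* if it has at least $\rho'R$ ones, and let $q$ be the probability of this under $\nu$.

**Lemma 7.2.** *There is an input distribution with $N$ red items on which*
$$\frac{\rho+\rho'}2\cdot\mathbb E\,\mathrm{ALG}\le k+2N\sqrt{\frac{2^h}{qm}} .$$

*Proof.* Each step presents an item of stream $0$ and then an item of stream $1$. Draw uniform bits $c_1,\dots,c_h$. In round $w$, stream $c_w$ is red and the other stream is green.

Independently, each row $i$ draws a uniform label $z_i\in\{0,1\}^h$ and a Bernoulli($q$) bit $S_i$. The row is *alive* in round $w$ if $z_i$ agrees with $c$ in the first $w-1$ positions.

In each round, a row has one string of $R$ entries for each stream. If row $i$ is alive in round $w$, its string for stream $z_{i,w}$ is drawn from $\nu$ conditioned on being heavy when $S_i=1$, and from $\nu$ conditioned on not being heavy when $S_i=0$. All other strings are drawn from $\nu$. Given $c$, the labels and the bits $S_i$, all these draws are independent.

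A conditioned string is green only in the first round where $z_i$ and $c$ disagree. So each row has at most one conditioned green string, and averaging over $S_i$ gives it the law $\nu$. The green entries are therefore independent Bernoulli($\rho$) variables, as required.

For $t$ in round $w$, let $\mathcal H_t$ be generated by the coins, the times, all $z_i$ and $S_i$, the bits $c_1,\dots,c_{w-1}$, and the columns of rounds $1,\dots,w$. The bit $c_w$ is independent of $\mathcal H_t$. Thus
$$p_t(i)=\frac{2^{w-1}S_i}{qm}\,\mathbf 1[\text{row }i\text{ is alive in round }w]$$
is a martingale with $\mathbb E\|p_t\|_1=1$.

Let $a$ be an item of step $t$. Given $c$, the cost $\langle p_t,a\rangle$ is an average of $m$ independent terms, each with second moment at most $2^h/q$. The bit $z_{i,w}$ is uniform, and by symmetry each entry of a heavy string has mean at least $\rho'$. So each term has mean at least $u:=(\rho+\rho')/2$. It follows that $\mathbb E(u-\langle p_t,a\rangle)^+\le\sqrt{2^h/(qm)}$, and Lemma 7.1 applies. ∎

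*Proof of Theorem 1.2(a), first term.* Let $\delta=\ln m/(20\sqrt k)\le1/20$ and $\rho'=(1+\delta)/2$. Since $R\le20k/\ln m$, we have $2R\delta^2\le(\ln m)/10$. Lemma A.3, applied to $\lceil\rho'R\rceil$ ones, gives
$$q\ge\frac{e^{-R(\delta+2/R)^2}}{R+1}=\Omega(m^{-0.3}).$$
As $2^h=O(m^{0.07})$ and $N\le2m^{1/5}$, the last term in Lemma 7.2 is at most $1$ for large $m$. By (8) and (9), the competitive ratio is at most
$$\frac{1+O(\sqrt{\ln m/k})}{1+\delta/2}=1-\Omega\Big(\frac{\ln m}{\sqrt k}\Big).\qquad∎$$

*Proof of Theorem 1.2(b).* We may assume that $X$ exceeds a large constant, and we have $X\le\ln m$. Take
$$R=\Big\lfloor\frac{\ln m}{10\ln X}\Big\rfloor,\qquad N=hR,\qquad\rho=\frac k{2N},\qquad\rho'=1 .$$
Then $X/(100\ln X)\le1/\rho\le X$, so $\rho<1$ and $q=\rho^R\ge m^{-1/10}$. A row exceeds $k$ with probability at most $e^{-k/6}\le m^{-2}$, so $\Pr[\mathcal F]\ge1-1/m$.

Since $N\le\ln^2m$, Lemma 7.2 gives $\mathbb E\,\mathrm{ALG}\le2(k+1)$. By (8), the ratio is $O(k/N)=O(\rho)=O(\ln X/X)$. ∎

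### 7.2 Lower bound II: correlating prices and demand at all scales

We now show that the $J$ time scales of the algorithm are all needed. We construct a martingale whose value at step $t$ is correlated with $g_t$ through all its past increments.

*Proof of Theorem 1.2(a), second term.* For $1-N\le s\le N$ and $1\le t\le N$, let
$$K_{st}=\frac1{\pi(t-s+1/2)} .$$
By Lemma A.4, $\|K\|\le1$. So there are jointly Gaussian vectors $(\eta_s)$ and $(\zeta_t)$, each with independent standard entries, such that $\mathbb E\,\eta_s\zeta_t=K_{st}$. Draw an independent copy of this pair for each row $i$. With $\theta^2=\ln m/(8N)$, define
$$g_t(i)=\mathbf 1[\zeta_t(i)>0],\qquad p_t(i)=\frac1m\exp\Big(\theta\sum_{s\le t}\eta_s(i)-\frac{\theta^2(N+t)}2\Big).$$
The green entries are independent fair bits. Let $\mathcal H_t$ be generated by the coins, the times and all $\eta_s(i)$ with $s\le t$. Then $p_t$ is a martingale with $\mathbb E\|p_t\|_1=1$, and $\mathbb E(mp_t(i))^2\le m^{1/4}$.

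Reweighting the Gaussian measure by $mp_t(i)$ keeps the variance of $\zeta_t(i)$ and shifts its mean to
$$\theta\sum_{s\le t}K_{st}\ \ge\ x:=\frac{\theta\ln N}\pi .$$
Since $N\ge\ln^2m$, we have $x\le1$. A standard Gaussian exceeds $-x$ with probability at least $1/2+x/3$ for $x\in[0,1]$. Hence $\mathbb E\langle p_t,g_t\rangle\ge1/2+x/3$. The rows are independent, so $\mathrm{Var}\langle p_t,g_t\rangle\le m^{-3/4}$.

Set $u=1/2+x/6$. For large $m$ we have $x^2\ge1/N$. By Chebyshev's inequality, the probability that $\langle p_t,g_t\rangle<u$ for some $t$ is at most
$$\tau:=36N^2m^{-3/4}\le1/N .$$

If this bad event occurs, the adversary adds nothing. Otherwise, in step $t$ it presents every vector $a\in\{0,1\}^m$ with $\langle p_t,a\rangle\ge u$, once each and in lexicographic order. One of these vectors is the green item $g_t$, and the rest are red.

Compare this with the idealized input that presents these lists in every outcome. Its items in step $t$ are $\mathcal H_t$-measurable and cost at least $u$. By Lemma 7.1, the algorithm earns at most $k/u$ on it in expectation. The real input differs only on the bad event, where it has just $N$ items. Thus $\mathbb E\,\mathrm{ALG}\le k/u+N\tau\le k/u+1$.

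By (8) and (9), the competitive ratio is at most
$$\frac{1+O(\sqrt{\ln m/k})}{1+x/3}=1-\Omega\Big(\frac{\ln k\sqrt{\ln m}}{\sqrt k}\Big).$$
Here we used that $x=\Theta(\ln k\sqrt{\ln m/k})$ and that $k\ge\ln^2m$ is large. Taking the larger of the two losses proves Theorem 1.2(a). ∎

## 8 Conclusions

Near-optimal online packing does not require the next item to be unpredictable. It is enough that the offline optimum spreads its consumption over time as evenly as a random sequence does. Letting the adversary see the order multiplies the required capacity by $\ln m+\ln^2(1/\varepsilon)$, and for $\ln^2m\le k\le m^{1/5}$ this factor is unavoidable.

Two questions remain. Our lower bounds need many constraints, and we do not know whether the factor $\ln^{3/2}k$ in the loss is necessary for fixed $m$. We also do not know whether the term $\ln k\sqrt{\ln m/k}$ persists when the adversary may add only polynomially many items.

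## A Required inequalities

**Lemma A.1 ([JP83, DR98]).** *A uniformly random permutation of fixed reals is negatively associated. So is a family of $0/1$ variables of which exactly one equals $1$, and so is a union of independent negatively associated families.*

*Functions of disjoint subfamilies of a negatively associated family, either all nondecreasing or all nonincreasing, are again negatively associated. If they are also nonnegative, the expectation of their product is at most the product of their expectations.*

The last property gives $\ln\mathbb Ee^{xS}\le(e^x-1)\mathbb ES$ for all real $x$, whenever $S$ is a sum of negatively associated variables in $[0,1]$. The usual Chernoff bounds follow. The first one below uses $e^x-1-x\le x^2$ for $|x|\le1$.

**Lemma A.2.** *Let $S$ be such a sum with $\mathbb ES\le s$. Then:*

- *$\Pr[\pm(S-\mathbb ES)\ge z]\le e^{-z^2/(4s)}$ for $0\le z\le2s$;*
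- *$\Pr[S\ge2s]\le e^{-s/3}$, and $\Pr[S\ge z]\le(es/z)^z$ for $z\ge s$;*
- *$\Pr[S\le(1-x)\mathbb ES]\le e^{-x^2\mathbb ES/2}$ for $0\le x\le1$.*

**Lemma A.3.** *If $y\in[0,1]$ and $R(1+y)/2$ is an integer, then $R$ fair bits contain exactly $R(1+y)/2$ ones with probability at least $e^{-Ry^2}/(R+1)$.*

This is the method-of-types bound [CT06, Chapter 11], combined with the fact that the relative entropy of Bernoulli($\frac{1+y}2$) from Bernoulli($\frac12$) is at most $y^2$.

**Lemma A.4 (Hilbert's inequality).** *Every finite submatrix of $\big(\frac1{\pi(t-s+1/2)}\big)_{s,t\in\mathbb Z}$ has operator norm at most $1$.*

*Proof.* The number $1/(\pi(j+1/2))$ is the $j$-th Fourier coefficient of $\mathrm i\,e^{-\mathrm ix/2}$ on $[0,2\pi)$. This function has modulus $1$, so by Parseval's identity the infinite matrix is an isometry of $\ell_2(\mathbb Z)$. ∎
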